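\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Esq}{E_{\mathrm{sq}}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{Entanglement Cost and Monogamy: Maximal Violations from Fermions and Quantum-Proof Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

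\begin{abstract}
We prove that the entanglement cost obeys no monogamy constraint at leading order, for any fixed number of parties. For all $1\leq k<d$, we give a pure state in which a $d$-dimensional system has entanglement cost at least
\[
 \log d-\log k-\log e
\]
with each of $k$ other parties. Its cost with all of them together is $\log d$, the largest possible value.

The proof determines the cost of the antisymmetric state across every cut, up to an additive term that is constant when one side is a single particle. It also gives states with cost at least $\log d-\log(1/\varepsilon)-3.5$ whose squashed entanglement and distillable key are at most $\varepsilon$. In comparison, copies of the states of Christandl, Schuch, and Winter (CMP 2012) are known to have cost $\Omega(\log d/\log\log d)$ at constant $\varepsilon$.

In these examples the other parties are large. Using linear quantum-proof extractors, we also construct four-party states with all local dimensions equal to $d$, in which one party has cost $(1-o(1))\log d$ with each of the other three.
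\end{abstract}

\section{Introduction}
A system that is maximally entangled with one party cannot be entangled with any other. Monogamy inequalities seek a quantitative form of this fact for mixed states. Whether such an inequality holds depends on how entanglement is measured. We study the entanglement cost, the number of Bell pairs per copy needed to prepare many copies of a state by local operations and classical communication (LOCC).

\paragraph{From formation to cost.}
Write $H$ for the von Neumann entropy. The cost is the regularization of a single-copy quantity.

\begin{definition}[Formation and cost~\cite{BDSW,HHT}]
For a state $\rho_{AB}$, the \emph{entanglement of formation} $E_F(\rho)$ is the minimum of $\sum_ip_iH(\Tr_B\ket{v_i}\bra{v_i})$ over all decompositions $\rho=\sum_ip_i\ket{v_i}\bra{v_i}$ into pure states. The \emph{entanglement cost} is
\[
 E_C(\rho)=\lim_{L\to\infty}\frac1L E_F(\rho^{\otimes L}).
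\]
We write $E_C(A:B)$ when the state is clear.
\end{definition}

The limit cannot be dropped, since $E_F$ is not additive~\cite{Shor,Hastings}. A lower bound on $E_C$ must therefore handle vectors entangled across arbitrarily many copies. In particular, the concentration arguments of Hayden, Leung, and Winter~\cite{HLW}, which show that suitable random states have almost maximal $E_F$, do not bound $E_C$.

\paragraph{Monogamy and secrecy.}
The tangle of qubits is monogamous~\cite{CKW,OV}. So is the squashed entanglement $\Esq$~\cite{ChrW,KW}, which satisfies $\sum_i\Esq(A:B_i)\leq\Esq(A:B_1\cdots B_k)$. The standard counterexamples for the cost come from the following family.

\begin{definition}[Antisymmetric states]
Let $a,b\geq1$ and $d\geq a+b$. The state $\omega_{a,b}$ is the normalized projector onto the antisymmetric subspace
\[
 \textstyle\bigwedge^{a+b}\C^d\subseteq(\C^d)^{\otimes a}\otimes(\C^d)^{\otimes b}.
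\]
The first party holds $a$ particles and the second holds $b$ particles.
\end{definition}

Yura~\cite{Yura} proved $E_C(\omega_{1,1})=1$ for $d=3$, so the additive monogamy inequality fails for $E_C$~\cite{KW}. Matsumoto and Yura~\cite{MY} computed the cost of $\omega_{1,d-2}$. Christandl, Schuch, and Winter~\cite{CSW} proved $E_C(\omega_{1,1})\geq\log(4/3)$ in every dimension. Lancien et al.~\cite{LDH} used that bound to exclude dimension-independent monogamy relations for $E_C$. Their argument does not show that the costs involved are comparable to $\log\dim A$. For $E_F$, by contrast, they exhibited states in which both $E_F(A:B)$ and $E_F(A:C)$ are almost $\log\dim A$. This leaves a basic question:
\begin{quote}
\emph{Can one system have almost maximal entanglement cost with several parties at once?}
\end{quote}

Shared entanglement is also poor at producing secret key. The distillable key $K_D$ of $\omega_{1,1}$ is $O(1/d)$~\cite{CSW}. Tensor powers then give states with arbitrarily small key and cost $\Omega(\log D/\log\log D)$, where $D$ is the local dimension. This is still a vanishing fraction of the maximum, so we ask:
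\begin{quote}
\emph{How large can the cost be when the distillable key is almost zero?}
\end{quote}

\paragraph{Parties of equal size.}
A third issue is the size of the partners. Random states give almost maximal $E_F$ between parties of comparable dimension~\cite{HLW}. A known way to control regularized quantities is to apply a random unitary and reveal it only to the receiver, as in the channels of Smith and Smolin~\cite{SS}. The description of the unitary then becomes part of the output, and it is at least as long as the data. Short seeds avoid this overhead.

\begin{definition}[Quantum-proof extractors~\cite{DPVR}]
A map $\Ext:\{0,1\}^n\times\{0,1\}^s\to\{0,1\}^\ell$ is a \emph{strong quantum-proof $(k,\eta)$ extractor} if the following holds. Whenever $U\in\{0,1\}^n$ is classical and no measurement of a quantum register $E$ guesses $U$ with probability above $2^{-k}$,
\[
 \E_y\norm{\rho_{\Ext(U,y)E}-2^{-\ell}I\otimes\rho_E}_1\leq2\eta
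\]
for a uniform seed $y$. It is \emph{linear} if $\Ext(\cdot,y)$ is $\F_2$-linear for every $y$.
\end{definition}

We use these objects to address the following question:
\begin{quote}
\emph{Does the failure of monogamy persist when all parties have the same dimension?}
\end{quote}

\subsection{Our Results}
\paragraph{The cost of antisymmetric states}
Our basic estimate does not depend on $d$. Let $E_R^\infty$ denote the regularized relative entropy of entanglement.

\begin{theorem}\label{thm:cost}
For all $a,b\geq1$ and $d\geq a+b$,
\begin{equation}\label{eq:cost}
 \log\binom{a+b}{a}-\log\!\left(e\sqrt{\min\{a,b\}}\right)
 \leq E_C(\omega_{a,b})\leq\log\binom{a+b}{a}.
\end{equation}
Moreover, $E_R^\infty(\omega_{a,b})$ is at least half of the left-hand side.
\end{theorem}

\paragraph{Many partners}
Taking $a=1$ answers the first question.

\begin{theorem}[Maximal failure of monogamy]\label{thm:polygamy}
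For all integers $1\leq k<d$, there is a pure state on $AB_1\cdots B_k$ with $\dim A=d$ such that $E_C(A:B_1\cdots B_k)=\log d$ and
\[
 E_C(A:B_i)\geq\log d-\log k-\log e\qquad\text{for every }i.
\]
\end{theorem}

Thus $d^{o(1)}$ parties can each have cost $(1-o(1))\log d$ with $A$. Table~\ref{tab:compare} compares this with earlier examples. For fixed $k$ we determine all attainable values at leading order. Only the trivial constraints remain.

\begin{corollary}\label{cor:region}
Fix $k\geq2$. Consider the vectors
\[
 \frac{1}{\log\dim A}\bigl(E_C(A:B_1),\ldots,E_C(A:B_k),E_C(A:B_1\cdots B_k)\bigr)
\]
over all finite-dimensional states with $\dim A\geq2$. The closure of this set is
\[
 \{(u_1,\ldots,u_k,t):0\leq u_i\leq t\leq1\text{ for every }i\}.
\]
\end{corollary}

\begin{table}[!htb]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Reference & Measure & Partners $k$ & Dimension of $B_i$ & Value with each partner\\
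\midrule
\cite{HLW,LDH} & $E_F$ & $2$ & $d$ & $(1-o(1))\log d$\\
\midrule
Bell pairs & $E_C$ & Any & $d^{1/k}$ & $(\log d)/k$\\
\cite{Yura}, tensor powers & $E_C$ & $2$ & $d$ & $(\log d)/\log3$\\
\cite{CSW}, tensor powers & $E_C$ & Any & $d$ & $\geq\log(4/3)\cdot\log d/\log(k+1)$\\
\midrule
Theorem~\ref{thm:polygamy} & $E_C$ & Any $k<d$ & $\leq2^d$ & $\geq\log d-\log k-\log e$\\
Corollary~\ref{cor:equal} & $E_C$ & $3$ & $d$ & $(1-o(1))\log d$\\
\bottomrule
\end{tabular}
\caption{Entanglement between a $d$-dimensional system $A$ and each of $k$ partners.}
\label{tab:compare}
\end{table}

\paragraph{Cost without secrecy}
For the second question, the cost can be within an additive constant of its maximum.

\begin{theorem}\label{thm:secrecy}
For every $0<\varepsilon\leq1$ and $d\geq4/\varepsilon$, there is a state $\rho_{AB}$ with $\dim A=d$ such that $K_D(\rho)\leq\Esq(\rho)\leq\varepsilon$, while
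\[
 E_C(\rho)\geq\log(\varepsilon d)-3.5,\qquad
 E_R^\infty(\rho)\geq\tfrac12\bigl(\log(\varepsilon d)-3.5\bigr).
\]
\end{theorem}

\paragraph{Partners of equal size}
Let $\varphi$ be a pure state of $n$ parties, and partition the parties into sets $S,T,R$. By monotonicity, $E_C(S:T)$ is at most the \emph{min-cut entropy}
\[
 \mu_\varphi(S,T)=\min_{J\subseteq R}H(\varphi_{S\cup J}).
\]
This is also the rate of entanglement that $S$ and $T$ can distill with the help of the parties in $R$~\cite{HOW}. We show that a sublinear modification of $\varphi^{\otimes m}$ attains the bound for many pairs $(S,T)$ at once.

\begin{theorem}[Min-cut cost]\label{thm:mincut}
Let $\varphi$ be a pure state of $n$ parties, each holding one or more qubits. Let $\mathcal F$ be a family of pairwise intersecting proper subsets of $[n]$. Suppose $\varphi_{[n]\setminus F}$ is maximally mixed for every $F\in\mathcal F$. For all sufficiently large $m$, there is a pure state $\psi$ in which each party holds $m$ times its original number of qubits and $O(m^{2/3}\log^2m)$ further qubits, such that
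\[
 E_C(S:T)_\psi=m\,\mu_\varphi(S,T)\pm O(m^{2/3}\log^2m)
\]
for all disjoint nonempty $S,T$ with $S\cup T\in\mathcal F$. The hidden constants depend only on $\varphi$.
\end{theorem}

\begin{corollary}\label{cor:equal}
Fix $n\geq3$. For every large $d$, there is a pure state of $n$ parties, each of dimension $d$, such that
\[
 E_C(S:T)\geq(1-o(1))\min\{|S|,|T|\}\log d
\]
for all disjoint nonempty $S,T$ with $n/2<|S\cup T|<n$, and also when $|S\cup T|=n/2$ and $1\in S\cup T$. For $n=4$, party $1$ has cost $(1-o(1))\log d$ with each of the other three parties.
\end{corollary}

Two points remain open. We do not prove that the loss $\log k$ in Theorem~\ref{thm:polygamy} is necessary for every state. We also do not know whether more than three partners are possible when all dimensions are equal.

\subsection{Technical Overview}
\paragraph{A purity bound for all tensor powers.}
Put $N=a+b$. It suffices to bound the purity of the reduced state of every vector $v\in(\bigwedge^N\C^d)^{\otimes L}$. As in the shadow inequalities of Rains~\cite{Rains} and the linear program of~\cite{CSW}, we write purities as expectations of swaps on two replicas $v\otimes v$. We then send the two replicas of each copy through a beam splitter~\cite{HOM}.

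The amplitude for returning to $v\otimes v$ is at most one. It expands as a sum over the number $j$ of particles exchanged in each copy. The beam splitter contributes the sign $(-1)^j$, and Fermi statistics contributes the same sign. Hence every term is a nonnegative multiple of a purity, and each term alone is at most one. This argument is unaffected by the number of copies.

For a single copy, Hilbert--Schmidt bounds on fermionic reduced density matrices were proved by Christiansen~\cite{Christiansen} and Visconti~\cite{Visconti}. For the cost we need a bound whose constant grows only exponentially in $L$.

\paragraph{Hiding a short seed.}
For Theorem~\ref{thm:mincut}, we apply a seeded unitary to each party in $R$. The seed is stored coherently by $S$ and $T$, as in constructions that lock entanglement~\cite{HHHO}. Since $\varphi_R$ is maximally mixed, $R$ learns nothing about the seed. Every decomposition of $\psi_{ST}^{\otimes L}$ therefore amounts to choosing an input for a fixed isometry $R\to ST$ before the seeds are drawn.

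\paragraph{From extractors to min-cuts.}
Averaging over a pseudorandom set of Pauli operators can randomize a quantum state~\cite{AS}. We apply a linear extractor to the label of a random Pauli operator. This gives unitaries with a short seed that decouple a subsystem from quantum side information, in the sense of~\cite{ADHW}. We convert the guarantee into a Schatten-norm inequality of order slightly above one; for unitary designs, an inequality of this type is due to Dupuis~\cite{Dupuis}.

We then feed each party's register to the isometry in small pieces. The potential function is a sum over cuts, as in the purity computations of~\cite{SS,HNQ}. Each piece shrinks the potential by the min-cut factor. The estimate holds with arbitrary side information, so it can be iterated over copies.

\section{Preliminaries}
Logarithms have base two. We write $\pi_X$ for the maximally mixed state on $X$, and $\norm{\cdot}_\alpha$ for the Schatten norm. The R\'enyi entropy $H_\alpha(\rho)=\frac1{1-\alpha}\log\Tr\rho^\alpha$ satisfies $H_\alpha\leq H$ for $\alpha>1$.

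\subsection{Entanglement measures}
The cost does not increase under LOCC. It is at most $E_F\leq\log\dim A$, and it equals $H(\rho_A)$ on pure states. Every vector in a decomposition of a state lies in the support of that state. Hence, if every unit vector in the support of $\rho^{\otimes L}$ has entropy of entanglement at least $Lh$, for every $L$, then $E_C(\rho)\geq h$.

The squashed entanglement is $\Esq(\rho_{AB})=\frac12\inf I(A;B\mid C)$, where the infimum ranges over extensions $\rho_{ABC}$~\cite{ChrW}. It satisfies $K_D\leq\Esq$~\cite{CEH}. Finally,
\[
 E_R^\infty(\rho)=\lim_{L\to\infty}\frac1L\min_{\sigma\text{ separable}}D(\rho^{\otimes L}\|\sigma).
\]

\subsection{Matrix inequalities}
The following standard facts are proved in Appendix~\ref{app:matrix}.

\begin{lemma}\label{lem:matrix}
Let $1<\alpha\leq2$ and $\beta=\alpha-1$.
\begin{enumerate}
\item If $\rho_{CW}\succeq0$, then $\rho\preceq(\dim C)\,I_C\otimes\rho_W$ and $\Tr\rho^\alpha\leq(\dim C)^\beta\Tr\rho_W^\alpha$.
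\item If $\mathcal N$ is a channel with input $C$, then $\norm{(\mathcal N\otimes\mathrm{id})(M)}_\alpha^\alpha\leq(\dim C)^\beta\norm M_\alpha^\alpha$.
\item If $\sigma\succ0$, then $\norm{\sigma^{1/2}M\sigma^{1/2}}_\alpha^\alpha\leq\norm M_\infty^\beta\norm{\sigma^{\alpha/2}M\sigma^{\alpha/2}}_1$.
\item If $\rho,\sigma\succeq0$ and $\lambda>0$, then $\Tr[(\rho-\lambda\sigma)_+\sigma^\beta]\leq\lambda^{-\beta}\Tr\rho^\alpha$.
\item If $\rho,A,E\succeq0$ and $\rho\preceq A+E$, then some $0\preceq\rho_1\preceq A$ satisfies $\norm{\rho-\rho_1}_1\leq2\sqrt{\Tr\rho\,\Tr E}+\Tr E$.
\end{enumerate}
\end{lemma}

\subsection{Pauli operators and linear extractors}
The Pauli operators $P_u$ on $N$ qubits are indexed by $u\in\F_2^{2N}$. They satisfy $P_uP_v=(-1)^{[u,v]}P_vP_u$, where $[(a,b),(a',b')]=a\cdot b'+b\cdot a'$. For each linear map $g$ preserving this form, there is a Clifford unitary $U$ with $UP_uU^*\propto P_{gu}$ for all $u$.

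We use an extractor of Cheng and Wu, which adapts the construction of Raz, Reingold, and Vadhan~\cite{RRV} to quantum side information.

\begin{theorem}[{\cite[Lemma~4.5]{CW}}]\label{thm:ext}
There is a constant $c>0$ with the following property. For all sufficiently large $n$ and every $0<\eta\leq1/2$ with $\log(n/\eta)\leq cn$, there is a linear strong quantum-proof $(n/5,\eta)$ extractor on $n$ bits with at least $cn$ output bits and seed length $O(\log(n/\eta)\log^2n)$.
\end{theorem}

Linearity can be read off from the construction in~\cite[Theorem~4.4]{CW}. The source bits are the coefficients of a polynomial over a binary field. Each output block is a linear projection of a seed-dependent multiple of an evaluation of that polynomial.

\section{The Cost of Antisymmetric States}
\subsection{A beam-splitter inequality}
Fix $N\leq d$. Let $Q$ be the projector onto $\bigwedge^N\C^d\otimes\bigwedge^N\C^d$ inside $(\C^d)^{\otimes2N}$. We identify a permutation $\tau\in S_{2N}$ with the operator that permutes the tensor factors. For $0\leq j\leq N$, let $F_j$ exchange positions $i$ and $N+i$ for every $i\leq j$.

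\begin{lemma}\label{lem:beam}
Let $0\leq p\leq1$ and $w_j=\binom Nj^2p^j(1-p)^{N-j}$. The operator $M_p=\sum_{j=0}^Nw_j\,QF_jQ$ satisfies $\norm{M_p}_\infty\leq1$.
\end{lemma}
\begin{proof}
Attach a qubit to each of the $2N$ particles, and put $\ket z=\ket{0^N1^N}$. Define
\[
 \mathcal A=\frac1{(2N)!}\sum_{\tau\in S_{2N}}\sgn(\tau)\,\tau\otimes\tau,\qquad
 \iota=\binom{2N}N^{1/2}\mathcal A\,(Q\otimes\ket z),\qquad
 O=\begin{pmatrix}\sqrt{1-p}&-\sqrt p\\ \sqrt p&\sqrt{1-p}\end{pmatrix}.
\]
The operator $\mathcal A$ is an orthogonal projector. It commutes with the unitary $I\otimes O^{\otimes2N}$. Therefore
\begin{equation}\label{eq:compress}
 \iota^*(I\otimes O^{\otimes2N})\iota
 =\frac1{(N!)^2}\sum_{\tau}\sgn(\tau)\,\bra z\tau O^{\otimes2N}\ket z\;Q\tau Q.
\end{equation}

Say that $\tau$ has type $j$ if it moves exactly $j$ positions from the first half to the second half. It then also moves $j$ positions in the opposite direction. There are $(N!)^2\binom Nj^2$ permutations of type $j$, and each satisfies
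\[
 \bra z\tau O^{\otimes2N}\ket z=(1-p)^{N-j}(\sqrt p)^j(-\sqrt p)^j=(-1)^jp^j(1-p)^{N-j}.
\]
Each can be written as $\tau=\tau_1F_j\tau_2$ with $\tau_1,\tau_2\in S_N\times S_N$. Since $Q\tau_1=\sgn(\tau_1)Q$ and $\tau_2Q=\sgn(\tau_2)Q$,
\[
 \sgn(\tau)\,Q\tau Q=\sgn(F_j)\,QF_jQ=(-1)^jQF_jQ.
\]
The two signs cancel, so~\eqref{eq:compress} equals $M_p$. The case $p=0$ gives $\iota^*\iota=Q$, and hence $\norm\iota_\infty\leq1$. Thus $M_p$ is a contraction.
\end{proof}

\subsection{Purity in tensor powers}
\begin{lemma}\label{lem:purity}
Let $a,b\geq1$ and $N=a+b\leq d$. Let $v\in(\bigwedge^N\C^d)^{\otimes L}$ be a unit vector, and let $\sigma$ be its reduced state on the first $a$ particles of every copy. Then
\[
 \Tr\sigma^2\leq w^{-L},\qquad\text{where }w=\binom Na\Big/\left(e\sqrt{\min\{a,b\}}\right).
\]
\end{lemma}
\begin{proof}
For $\mathbf j\in\{0,\ldots,N\}^L$, let $\sigma_{\mathbf j}$ be the reduced state of $v$ on the first $j_l$ particles of copy $l$, for every $l$. Regard $v\otimes v$ as a vector in the range of $Q^{\otimes L}$ by pairing the two replicas of each copy. The swap identity gives
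\[
 \bra{v\otimes v}F_{j_1}\otimes\cdots\otimes F_{j_L}\ket{v\otimes v}=\Tr\sigma_{\mathbf j}^2\geq0.
\]
By Lemma~\ref{lem:beam},
\[
 1\geq\bra{v\otimes v}M_p^{\otimes L}\ket{v\otimes v}
 =\sum_{\mathbf j}w_{j_1}\cdots w_{j_L}\Tr\sigma_{\mathbf j}^2
 \geq w_a^L\Tr\sigma^2.
\]
Choose $p=a/N$ and put $g(r)=r^re^{-r}/r!$. Then
\[
 w_a=\binom Na\frac{g(a)g(b)}{g(N)}.
\]
The function $g$ is decreasing, because $g(r+1)/g(r)=(1+1/r)^r/e\leq1$. Thus $w_a\geq\binom Na g(\min\{a,b\})$. The bound $r!\leq e\,r^{r+1/2}e^{-r}$ gives $g(r)\geq1/(e\sqrt r)$, so $w_a\geq w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
\emph{Lower bound.} The support of $\omega_{a,b}^{\otimes L}$ is $(\bigwedge^N\C^d)^{\otimes L}$. By Lemma~\ref{lem:purity}, every unit vector in it satisfies $H(\sigma)\geq H_2(\sigma)\geq L\log w$. Hence $E_C(\omega_{a,b})\geq\log w$.

\emph{Upper bound.} The state $\omega_{a,b}$ is the uniform mixture of the vectors $e_{i_1}\wedge\cdots\wedge e_{i_N}$ with $i_1<\cdots<i_N$. Each has Schmidt rank $\binom Na$ across the cut. Hence $E_C\leq E_F\leq\log\binom Na$.

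\emph{Relative entropy.} Let $\Pi$ project onto the support of $\omega_{a,b}^{\otimes L}$, and let $u$ be a unit product vector across the cut. Then $\bra u\Pi\ket u$ is the maximum of $|\langle u|v\rangle|^2$ over unit vectors $v$ in the support. For each such $v$,
\[
 |\langle u|v\rangle|^2\leq\norm\sigma_\infty\leq(\Tr\sigma^2)^{1/2}\leq w^{-L/2}.
\]
Thus $\Tr(\Pi\xi)\leq w^{-L/2}$ for every separable state $\xi$. Data processing under the measurement $\{\Pi,I-\Pi\}$ gives $D(\omega_{a,b}^{\otimes L}\|\xi)\geq\frac L2\log w$.
\end{proof}

\section{Monogamy and Secrecy}
Let $\Theta=e_1\wedge\cdots\wedge e_d$ be the normalized antisymmetric vector of $d$ particles. Its marginal on any $r$ particles is the normalized projector onto $\bigwedge^r\C^d$. This marginal has entropy $\log\binom dr$. For $a=1$, Theorem~\ref{thm:cost} reads
\begin{equation}\label{eq:one}
 \log(b+1)-\log e\leq E_C(\omega_{1,b})\leq\log(b+1).
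\end{equation}

\subsection{Many partners}
\begin{proof}[Proof of Theorem~\ref{thm:polygamy}]
Give one particle of $\Theta$ to $A$. Divide the other $d-1$ particles so that each $B_i$ receives $b_i\geq\lfloor(d-1)/k\rfloor$ of them. Then $b_i+1\geq d/k$, and the marginal on $AB_i$ is $\omega_{1,b_i}$. Equation~\eqref{eq:one} gives the bound on $E_C(A:B_i)$. The whole state is pure and its marginal on $A$ is maximally mixed, so $E_C(A:B_1\cdots B_k)=\log d$.
\end{proof}

The party $B_i$ only uses the space $\bigwedge^{b_i}\C^d$, of dimension at most $2^d$. For fixed $k$ and $\gamma>0$, we may instead fix a large $d$ and take tensor powers. This gives cost at least $(1-\gamma)\log\dim A$ with partners whose dimension is polynomial in $\dim A$.

\begin{proof}[Proof of Corollary~\ref{cor:region}]
Monotonicity and the bound $E_C\leq\log\dim A$ give one inclusion. For the other, product states handle $t=0$. Suppose $t>0$, and put
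\[
 z_i=d^{u_i/t},\qquad b_i=\lfloor(z_i-1)/k\rfloor.
\]
Then $\sum_ib_i\leq d-1$ and $z_i/(k+1)\leq b_i+1\leq z_i$.

Give one particle of $\Theta$ to $A$ and $b_i$ particles to $B_i$. Encrypt any remaining particles with a quantum one-time pad. Give the ciphertext to $B_1$ and the key to $B_2$. Each of these two registers is independent of the rest of the marginal in which it appears. Hence~\eqref{eq:one} gives
\[
 E_C(A:B_i)=(u_i/t)\log d\pm O(\log k),
\]
which also holds when $b_i=0$. The parties $B_1,\ldots,B_k$ can jointly undo the encryption, so $E_C(A:B_1\cdots B_k)=\log d$. Embed $A$ in a space of dimension $\lceil d^{1/t}\rceil$ and let $d\to\infty$.
\end{proof}

\subsection{Almost no secret key}
\begin{proof}[Proof of Theorem~\ref{thm:secrecy}]
Put $b=\lfloor\varepsilon d/4\rfloor\geq1$ and $\rho=\omega_{1,b}$. Since $b+1\geq\varepsilon d/4$ and $\log(4e)<3.5$, Theorem~\ref{thm:cost} gives both lower bounds.

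For the upper bound we use the same kind of extension as~\cite{CSW}. Let $C$ consist of $l=\lfloor(d-b)/2\rfloor$ further particles of $\Theta$. Then
\[
 I(A;B\mid C)=\log\frac{\binom d{l+1}\binom d{l+b}}{\binom dl\binom d{l+b+1}}
 =\log\left(1+\frac b{l+1}\right)+\log\left(1+\frac b{d-l-b}\right).
\]
Both $l+1$ and $d-l-b$ are at least $(d-b)/2$. Therefore
\[
 \Esq(\rho)\leq\log\frac{d+b}{d-b}\leq\log\frac{1+\varepsilon/4}{1-\varepsilon/4}\leq\varepsilon.\qedhere
\]
\end{proof}

\section{Decoupling with a Short Seed}
Let $Y$ consist of $N$ qubits. Write $Y=XY'$, where $X$ contains the first $t$ qubits. For a family of unitaries $U_y$ on $Y$ and any side register $W$, define the linear map
\[
 \Delta_y(\rho)=\Tr_{Y'}(U_y\rho_{YW}U_y^*)-\pi_X\otimes\rho_W.
\]

\subsection{Decoupling in trace norm}
\begin{lemma}\label{lem:trace}
There is a constant $c_0>0$ with the following property. Let $N$ be sufficiently large, $1\leq t\leq c_0N$, and $0<\eta\leq1/2$ with $\log(N/\eta)\leq c_0N$. There are unitaries $U_y$, with seed length $O(\log(N/\eta)\log^2N)$, such that
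\[
 \E_y\norm{\Delta_y(\rho)}_1\leq2\eta
\]
for all states $\rho_{YW}$ that satisfy $\rho\preceq2^{N/2}I_Y\otimes\sigma$ for some state $\sigma_W$.
\end{lemma}
\begin{proof}
\emph{Construction.} Write a Pauli label on $Y$ as $u=(u',u'')$, where $u'\in\F_2^{4t}$ refers to $2t$ qubits and $u''$ to the others. Take $c_0\leq1/40$ small enough that Theorem~\ref{thm:ext} gives a linear extractor on $u''$ with at least $2t$ output bits. Keep $2t$ of them. By linearity, bit $i$ equals $[a_i,u'']$ for some vector $a_i=a_i(y)$.

Let $f_1,\ldots,f_{2t}$ be the standard basis for the Pauli labels on $X$. Put
\[
 c_i=\Bigl(e_i,\ \sum_{l<i}\bigl([f_i,f_l]+[a_i,a_l]\bigr)e_l\Bigr)\in\F_2^{2t}\times\F_2^{2t},
 \qquad v_i=(c_i,a_i).
\]
For $l<i$ we have $[c_i,c_l]=[f_i,f_l]+[a_i,a_l]$, so $[v_i,v_l]=[f_i,f_l]$. This Gram matrix is nonsingular. Thus the $v_i$ extend to a symplectic basis, and some form-preserving map $g_y$ sends each $v_i$ to $f_i$. Let $U_y$ be a corresponding Clifford unitary.

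\emph{Correctness.} Choose $u$ uniformly and apply $P_u$ to $\rho$. Regard $u''$ as the source and $E=(u',Y,W)$ as the side information. The subnormalized state of $E$ for each value of $u''$ is at most
\[
 2^{-2N}\,2^{N/2}\,I_{u'}\otimes I_Y\otimes\sigma.
\]
This operator has trace $2^{4t-N/2}\leq2^{-2N/5}$, which bounds the guessing probability. Since $u''$ has at most $2N$ bits, the extractor applies.

The $X$-part of $g_yu$ is determined bijectively by the bits
\[
 [f_i,g_yu]=[v_i,u]=[c_i,u']+[a_i,u''].
\]
Consider the following channel on the extractor output and $E$. It computes these bits, applies $U_y$, discards $Y'$, undoes the indicated Pauli operator on $X$, and discards the classical registers. On the actual state, it outputs $\Tr_{Y'}(U_y\rho U_y^*)$. If the extractor output is replaced by independent uniform bits, it applies an independent uniform Pauli operator to $X$, and so outputs $\pi_X\otimes\rho_W$. Contractivity of the trace norm completes the proof.
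\end{proof}

\subsection{Decoupling in Schatten norms}
\begin{lemma}\label{lem:schatten}
Let $1<\alpha\leq2$ and $\beta=\alpha-1$. The unitaries of Lemma~\ref{lem:trace} satisfy, for every state $\rho_{YW}$,
\[
 \E_y\norm{\Delta_y(\rho)}_\alpha^\alpha
 \leq7\cdot2^{\beta t}\left(\eta\Tr\rho_W^\alpha+\eta^{-1}2^{-\beta(N/2-1)}\Tr\rho_{YW}^\alpha\right).
\]
\end{lemma}
\begin{proof}
Restrict $W$ to the support of $\sigma=\rho_W$. Identity factors are omitted when clear. Put
\[
 \widetilde\rho=\sigma^{\beta/2}\rho\,\sigma^{\beta/2},\qquad
 A=\Tr\widetilde\rho=\Tr\sigma^\alpha,\qquad \lambda=2^{N/2-1}.
\]

\emph{Reduction to the trace norm.} By Lemma~\ref{lem:matrix}(1), $\Delta_y(\rho)=\sigma^{1/2}M\sigma^{1/2}$ with $\norm M_\infty\leq2^t$. The map $\Delta_y$ commutes with multiplication by operators on $W$. Lemma~\ref{lem:matrix}(3) therefore gives
\begin{equation}\label{eq:reduce}
 \norm{\Delta_y(\rho)}_\alpha^\alpha\leq2^{\beta t}\norm{\Delta_y(\widetilde\rho)}_1.
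\end{equation}

\emph{Truncation.} We have
\[
 \widetilde\rho\preceq\lambda I_Y\otimes\sigma^\alpha+\sigma^{\beta/2}(\rho-\lambda I_Y\otimes\sigma)_+\,\sigma^{\beta/2}.
\]
By Lemma~\ref{lem:matrix}(4), the last term has trace at most $r=\lambda^{-\beta}\Tr\rho^\alpha$. Part~(5) gives $0\preceq\rho_1\preceq\lambda I_Y\otimes\sigma^\alpha$ with
\[
 \delta:=\norm{\widetilde\rho-\rho_1}_1\leq2\sqrt{Ar}+r\leq\eta A+2r/\eta.
\]

\emph{Decoupling.} Put $\rho_2=\rho_1+\pi_Y\otimes\sigma^\alpha$. Then $\Delta_y(\rho_2)=\Delta_y(\rho_1)$ and $\rho_2\preceq2^{N/2}I_Y\otimes\sigma^\alpha$. Also, $A\leq\Tr\rho_2\leq2A+\delta$. Hence Lemma~\ref{lem:trace} applies to $\rho_2/\Tr\rho_2$. Since $\Delta_y$ increases the trace norm by a factor of at most two,
\[
 \E_y\norm{\Delta_y(\widetilde\rho)}_1\leq2\eta(2A+\delta)+2\delta\leq4\eta A+3\delta\leq7\eta A+6r/\eta.
\]
Combining this with~\eqref{eq:reduce} proves the lemma.
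\end{proof}

\section{States with Min-Cut Cost}
Fix $\varphi$ and $\mathcal F$ as in Theorem~\ref{thm:mincut}. Let party $j$ hold $b_j$ qubits of $\varphi$, and put $\nu=\sum_jb_j$. Fix an integer $C_1\geq\max\{18\nu,1/c_0\}$, and set
\[
 x=\lceil m^{2/3}\rceil,\quad \beta=\alpha-1=m^{-1/3},\quad
 G=2^{\beta x\nu},\quad\eta=G^{-4},\quad K=\lfloor m/x\rfloor-C_1.
\]

\paragraph{Local scramblers.}
For each party $j$, define a seeded unitary $\Gamma_j(z)$ on $m$ copies of its register in $K$ steps. Each step applies Lemma~\ref{lem:trace}, with a fresh seed and $t=xb_j$, to the qubits not yet set aside. It then sets aside the first $x$ copies.

Each step acts on at least $C_1x$ copies. For large $m$, the hypotheses of Lemma~\ref{lem:trace} thus hold. Moreover, $N/2-1\geq8\nu x$, so $2^{-\beta(N/2-1)}\leq\eta^2$. In every step, Lemma~\ref{lem:schatten} gives
\begin{equation}\label{eq:step-error}
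 \E_y\norm{\Delta_y(\rho)}_\alpha^\alpha\leq7G\eta\left(\Tr\rho_W^\alpha+\Tr\rho_{YW}^\alpha\right).
\end{equation}
Each step uses $O(m^{1/3}\log^2m)$ seed bits. After padding, all the $\Gamma_j$ have a common seed length $s=O(m^{2/3}\log^2m)$.

\subsection{Output entropy of a scrambled isometry}
Fix disjoint nonempty $S,T$ with $S\cup T\in\mathcal F$, and let $R$ contain the other parties. Since $\varphi_R$ is maximally mixed, $\varphi=(I\otimes V)\Phi$. Here $\Phi$ is the standard maximally entangled vector on two copies of $R$, and $V:R\to ST$ is an isometry. Put
\[
 \mu=\mu_\varphi(S,T),\qquad \mu_\alpha=\min_{J\subseteq R}H_\alpha(\varphi_{S\cup J}).
\]
For a state $\rho$ on registers $W$ and $(Y_j)_{j\in R}$, define the potential
\[
 Z(\rho)=\sum_{J\subseteq R}\Tr\rho_{WY_J}^\alpha.
\]

\begin{lemma}[One step]\label{lem:step}
Apply one step of the scramblers, with independent seeds, to split each $Y_j$ into $X_jY_j'$. Apply $V^{\otimes x}$ to $X=(X_j)_{j\in R}$. Add its $S$-output to $W$ and discard its $T$-output. The potential $Z'$ of the resulting state on $WS$ and $(Y_j')_{j\in R}$ satisfies
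\[
 \E Z'\leq C_2\,2^{-\beta x\mu_\alpha}Z(\rho),\qquad C_2=8n^22^n.
\]
\end{lemma}
\begin{proof}
Purify $\rho$ with a register $W'$, and write $Z=Z(\rho)$. Fix $J\subseteq R$ and put $\bar J=R\setminus J$. Let $\xi$ be the pure state after the seeded unitaries, and set
\[
 \mathsf A=WY_J',\qquad \mathsf B=W'Y_{\bar J}'.
\]

\emph{Two approximations.} Replacing the registers $X_j$ by maximally mixed states one at a time gives
\begin{equation}\label{eq:two}
 \xi_{\mathsf AX}=\xi_{\mathsf AX_J}\otimes\pi_{X_{\bar J}}+\sum_{j\in\bar J}D_j,\qquad
 \xi_{\mathsf BX}=\xi_{\mathsf BX_{\bar J}}\otimes\pi_{X_J}+\sum_{j\in J}D_j.
\end{equation}
For $j\in\bar J$, the term $D_j$ is a maximally mixed state tensored with $\Delta_{y_j}$ of a state that is independent of $y_j$. Its side register consists of $WY_J$, up to a unitary, and some registers $X_i$. Apply~\eqref{eq:step-error}, and then use Lemma~\ref{lem:matrix}(1) to remove those $X_i$. This gives
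\begin{equation}\label{eq:Dj}
 \E\norm{D_j}_\alpha^\alpha\leq7G^2\eta\left(\Tr\rho_{WY_J}^\alpha+\Tr\rho_{WY_{J\cup\{j\}}}^\alpha\right)\leq7G^2\eta Z.
\end{equation}
For $j\in J$, the same argument involves the marginals on $W'Y_{\bar J}$ and $W'Y_{\bar J\cup\{j\}}$. These have the same nonzero spectra as the marginals on $WY_J$ and $WY_{J\setminus\{j\}}$. So the final bound in~\eqref{eq:Dj} holds for every $j\in R$.

\emph{The main term.} Let $\mathcal N:X\to S$ be the channel induced by $V^{\otimes x}$. Define a channel $\mathcal M$ on $X_J$ as follows. It appends fresh maximally entangled pairs for the parties in $\bar J$, applies $V^{\otimes x}$ to $X_J$ and one half of each pair, and discards $S$. The states
\[
 \mathcal N(\xi_{\mathsf AX_J}\otimes\pi_{X_{\bar J}})
 \qquad\text{and}\qquad\mathcal M(\xi_{\mathsf BX})
\]
are complementary marginals of one pure state. Hence they have the same $\alpha$-norm. Also, $\mathcal M(\pi_{X_J})=\varphi_{T\cup\bar J}^{\otimes x}$. Using the two identities in~\eqref{eq:two} in turn, together with Lemma~\ref{lem:matrix}(2), we obtain
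\begin{equation}\label{eq:main-term}
 \norm{\mathcal N(\xi_{\mathsf AX})}_\alpha
 \leq\norm{\xi_{\mathsf BX_{\bar J}}\otimes\varphi_{T\cup\bar J}^{\otimes x}}_\alpha
 +G^{1/\alpha}\sum_{j\in R}\norm{D_j}_\alpha.
\end{equation}
The $\alpha$th power of the first term is
\[
 \Tr\rho_{WY_J}^\alpha\cdot(\Tr\varphi_{S\cup J}^\alpha)^x\leq2^{-\beta x\mu_\alpha}Z.
\]

\emph{Total.} The right-hand side of~\eqref{eq:main-term} has at most $n$ terms. Raising it to the power $\alpha\leq2$ and using~\eqref{eq:Dj} gives
\[
 \E\Tr\mathcal N(\xi_{\mathsf AX})^\alpha\leq n\left(2^{-\beta x\mu_\alpha}+7nG^3\eta\right)Z\leq8n^22^{-\beta x\mu_\alpha}Z.
\]
The last inequality uses $G^3\eta=G^{-1}$ and $\mu_\alpha\leq\nu$. Summing over $J$ proves the lemma.
\end{proof}

A \emph{block} consists of $m$ copies of the registers of $R$. To process a block, apply $\bigotimes_{j\in R}\Gamma_j(z_j)$, apply $V^{\otimes m}$, and discard the $T$-outputs.

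\begin{lemma}[Many blocks]\label{lem:blocks}
Process $L$ blocks in an arbitrary joint state, using independent uniform seeds. The output $\zeta$ satisfies $\E H(\zeta)\geq L\,(m\mu-O(m^{2/3}))$, with a constant independent of $L$.
\end{lemma}
\begin{proof}
\emph{One block.} Allow an arbitrary side register $W$. Applying $V^{\otimes x}$ to copies already set aside commutes with the later scrambling steps. We may therefore apply Lemma~\ref{lem:step} $K$ times. At most $(C_1+1)x$ copies remain. Remove their $S$-outputs using Lemma~\ref{lem:matrix}(1), which leaves the $J=\emptyset$ term of the final potential. This gives
\begin{equation}\label{eq:block}
 \E\Tr\zeta_{WS}^\alpha\leq\kappa Z(\rho),\qquad
 \kappa=2^{\beta\nu(C_1+1)x}\left(C_22^{-\beta x\mu_\alpha}\right)^K.
\end{equation}

\emph{All blocks.} Fix the seeds of the first $L-1$ blocks. Apply~\eqref{eq:block} to the last block, taking the earlier outputs as $W$. We obtain at most $2^n$ terms. Each involves the earlier outputs and a subset of the input registers of block $L$. Include that subset in the side register, and repeat with block $L-1$. After $L$ rounds, every term is $\Tr\sigma^\alpha\leq1$ for some marginal $\sigma$ of the input. Hence $\E\Tr\zeta^\alpha\leq(2^n\kappa)^L$.

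\emph{Parameters.} By $H\geq H_\alpha$ and Jensen's inequality,
\[
 \frac1L\E H(\zeta)\geq Kx\mu_\alpha-\nu(C_1+1)x-\frac{K\log C_2+n}{\beta}.
\]
For the fixed state $\varphi$, each R\'enyi entropy is smooth in $\alpha\in[1,2]$, so $\mu_\alpha\geq\mu-O(\beta)$. Also, $Kx\geq m-(C_1+1)x$. Each of $x$, $m\beta$, and $K/\beta$ is $O(m^{2/3})$.
\end{proof}

\subsection{Hiding the seeds}
\begin{proof}[Proof of Theorem~\ref{thm:mincut}]
\emph{Construction.} For each $F\in\mathcal F$, introduce a flag $y_F=(y_{F,j})_{j\notin F}$ with $y_{F,j}\in\{0,1\}^s$. Every party in $F$ holds a copy of $y_F$. Put $z_j=\bigoplus_{F\not\ni j}y_{F,j}$, and define
\[
 \ket\psi\propto\sum_y\Bigl(\bigotimes_{F\in\mathcal F}\ket{y_F}^{\otimes|F|}\Bigr)
 \otimes\Bigl(\bigotimes_{j=1}^n\Gamma_j(z_j)^{\mathsf T}\Bigr)\ket\varphi^{\otimes m}.
\]
The flags occupy $O(s)$ qubits. Fix $F=S\cup T\in\mathcal F$ and $R=[n]\setminus F$.

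\emph{Upper bound.} For $J\subseteq R$, monotonicity gives $E_C(S:T)\leq H(\psi_{S\cup J})$. After the flags are traced out, the marginal on $S\cup J$ is a mixture of $2^{O(s)}$ unitary conjugates of $\varphi_{S\cup J}^{\otimes m}$. Hence $H(\psi_{S\cup J})\leq mH(\varphi_{S\cup J})+O(s)$.

\emph{Lower bound.} Every unit vector in the support of $\psi_{ST}^{\otimes L}$ has the form $v=(\bra e\otimes I)\ket\psi^{\otimes L}$, where $e$ is a vector on the registers of $R$. Let $S$ and $T$ measure their flags. These local measurements do not increase the average entropy of entanglement. Every member of $\mathcal F$ meets $F$, so the outcomes determine all flags.

Write the outcomes as $(\mathbf y,\mathbf y')$, where $\mathbf y$ contains the $L$ values of $y_F$ and $\mathbf y'$ contains the other flags. No party in $R$ holds $\mathbf y$. Thus contracting $e$ with the flag values held by $R$ leaves a vector $e_{\mathbf y'}$ that depends only on $\mathbf y'$. Since $\varphi_R$ is maximally mixed, the probability of $(\mathbf y,\mathbf y')$ is proportional to $\norm{e_{\mathbf y'}}^2$. Conditioned on $\mathbf y'$, the string $\mathbf y$ is therefore uniform. The seeds $z_{j,l}$, for $j\in R$ and $l\in[L]$, are then independent and uniform.

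We have $(\Gamma^{\mathsf T}\otimes I)\Phi=(I\otimes\Gamma)\Phi$ for every operator $\Gamma$. So, up to normalization and local unitaries on $S$ and $T$, the vector remaining after the measurement is
\[
 V^{\otimes mL}\Bigl(\bigotimes_{l=1}^L\bigotimes_{j\in R}\Gamma_j(z_{j,l})\Bigr)\ket{\overline{e_{\mathbf y'}}}.
\]
Apply Lemma~\ref{lem:blocks} for each $\mathbf y'$. It shows that $v$ has entropy of entanglement at least $L(m\mu-O(m^{2/3}))$. Thus $E_C(S:T)\geq m\mu-O(m^{2/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Fix $b$ with $2^b\geq n$ and distinct points $a_1,\ldots,a_n\in\F_{2^b}$. Let $\varphi$ be the uniform superposition of $\ket{f(a_1),\ldots,f(a_n)}$ over polynomials $f$ of degree less than $\lfloor n/2\rfloor$. The values at any $\lfloor n/2\rfloor$ points are uniform, and the remaining values determine $f$. Hence every marginal on at most $n/2$ parties is maximally mixed. It follows that $H(\varphi_P)=b\min\{|P|,n-|P|\}$ for every $P$, and so $\mu_\varphi(S,T)=b\min\{|S|,|T|\}$.

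Let $\mathcal F$ contain the proper subsets of size greater than $n/2$ and the subsets of size $n/2$ that contain party $1$. This family is pairwise intersecting. Apply Theorem~\ref{thm:mincut} with the largest $m$ for which each party fits in dimension $d$. Then $mb=(1-o(1))\log d$.
\end{proof}

\appendix
\section{Proofs of the Matrix Inequalities}\label{app:matrix}
\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Put $q=\dim C$.

(1) Averaging $\rho$ over the $q^2$ Weyl operators on $C$ gives $\pi_C\otimes\rho_W\succeq q^{-2}\rho$, which is the first claim. The function $r^\beta$ is operator monotone. Hence
\[
 \Tr\rho^\alpha=\Tr(\rho\,\rho^\beta)\leq q^\beta\Tr\bigl(\rho\,(I\otimes\rho_W^\beta)\bigr)=q^\beta\Tr\rho_W^\alpha.
\]

(2) The map $\mathcal N\otimes\mathrm{id}$ is a contraction in trace norm. Its norm for the operator norm is $\norm{\mathcal N(I)}_\infty\leq q$. Apply the Riesz--Thorin theorem for Schatten classes.

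(3) Put $f(z)=\sigma^{\alpha z/2}M\sigma^{\alpha z/2}$. On the line $\operatorname{Re}z=0$, we have $\norm{f(z)}_\infty=\norm M_\infty$. On the line $\operatorname{Re}z=1$, we have $\norm{f(z)}_1=\norm{\sigma^{\alpha/2}M\sigma^{\alpha/2}}_1$. Apply the three-lines theorem for Schatten norms at $z=1/\alpha$.

(4) Let $\Pi$ project onto the support of $E=(\rho-\lambda\sigma)_+$. Then $E\preceq\Pi\rho\Pi$ and $\lambda\Pi\sigma\Pi\preceq\Pi\rho\Pi$. Operator concavity and monotonicity of $r^\beta$ give
\[
 \Pi\sigma^\beta\Pi\preceq(\Pi\sigma\Pi)^\beta\preceq\lambda^{-\beta}(\Pi\rho\Pi)^\beta.
\]
Therefore $\Tr(E\sigma^\beta)\leq\lambda^{-\beta}\Tr(\Pi\rho\Pi)^\alpha\leq\lambda^{-\beta}\Tr\rho^\alpha$.

(5) By Douglas's factorization lemma, $\rho^{1/2}=A^{1/2}K_1+E^{1/2}K_2$ for contractions $K_1,K_2$. Put $M=E^{1/2}K_2$ and $\rho_1=(\rho^{1/2}-M)(\rho^{1/2}-M)^*\preceq A$. Then
\[
 \rho-\rho_1=\rho^{1/2}M^*+M\rho^{1/2}-MM^*.
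\]
The claim follows from the Cauchy--Schwarz inequality and $\norm M_2^2\leq\Tr E$.
\end{proof}

\end{document}
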